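\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}_\infty}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\HH}{\mathbf{H}}

\title{Descendability and retractions of commutative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
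We decide whether a descendable morphism of $\E$-rings must be $\E$-descendable in the sense of Antieau and Stefanich. Over $\Q$ it must, and the two corresponding indices differ by at most one. In characteristic $p$ it need not, even if it is a split injection of ordinary commutative rings. As an application, the rational sectional category of an arbitrary map exceeds its module sectional category by at most one.
\end{abstract}

\section{Introduction}

A morphism $A\to B$ of $\E$-rings with fiber $K$ is \emph{descendable} if the $A$-module map $K^{\otimes(m+1)}\to A$ is null-homotopic for some $m\geq 0$. The notion is due to Mathew \cite{Mathew}, who showed that such morphisms satisfy descent for modules. Bhatt and Scholze \cite{BS} applied it to $h$-covers of schemes.

Let $T_m$ be the $m$-th partial totalization of the cosimplicial algebra $B^{\otimes(\bullet+1)}$. The fiber of $A\to T_m$ is $K^{\otimes(m+1)}$, so descendability says that $A$ is a retract of some $T_m$ as a module. We write $\md(B/A)$ for the least such $m$. We write $\ad(B/A)$ for the least $m$ such that $A$ is a retract of $T_m$ as an $\E$-algebra over $A$.

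Antieau and Stefanich \cite{AS} introduced $\E$-\emph{descendability}, which is equivalent to $\ad(B/A)<\infty$. It allows one to descend multiplicative structures as well as modules. They proved that several classes of descendable maps of commutative rings have this property, and deduced a form of Tannaka duality. Their work leaves open whether every descendable morphism is $\E$-descendable.

The same two indices occur in rational homotopy theory. If $A\to B$ is a model of a map $f$, then $T_m$ models the $m$-th Ganea construction on $f$. Thus $\ad$ is the rational sectional category of $f$, and $\md$ is the module sectional category of \cite{FGKV}. For the inclusion of a base point they are the rational Lusternik-Schnirelmann category and the module category, which agree by Hess' theorem \cite{Hess}. For general maps they can differ, as Stanley \cite{Stanley} showed. Carrasquel-Vera \cite{Car} conjectured that they agree when $f$ has a homotopy retraction.

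Our first result bounds the difference in characteristic zero, with no hypothesis of connectivity, finiteness or retraction.

\begin{thm}\label{zero intro}
For every morphism $A\to B$ of $\E$-algebras over $\Q$,
$$
\md(B/A)\leq \ad(B/A)\leq \md(B/A)+1.
$$
In particular, $A\to B$ is descendable if and only if it is $\E$-descendable.
\end{thm}

The strategy comes from Zhou's work \cite{Zhou} on the category of relative Sullivan algebras, where the argument is carried out with modules and converted to algebras only at the end. The key lemma there says that if $\mathrm{cat}(\Lambda W)=n$, then $\Lambda^{>k}W$ is a homotopy retract of $\Lambda^{>k}W/\Lambda^{>k+n}W$. It is proved with a second grading, in which the obstructions land beyond the range where there is cohomology. We use both of these features, although we quote no result of \cite{Zhou}. A module retraction of $T_m$ makes $K$ a retract of $K\otimes T_m$, the cofiber of $K^{\otimes(m+2)}\to K$. A count in a second grading turns this splitting into a derivation of $T_{m+1}$, and the eigenvalues of the derivation give the algebra retraction. Splitting an algebra by eigenvalues is an old device; compare the proof of Hess' theorem in \cite[Section 29]{FHT} and the formality criterion in \cite[Section 12]{Sullivan}.

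\begin{cor}\label{secat intro}
Let $f$ be a map of simply connected CW complexes of finite type, with rationalization $f_0$. Then
$$
\mathrm{msecat}(f)\leq \mathrm{secat}(f_0)\leq \mathrm{msecat}(f)+1.
$$
\end{cor}

The hypothesis on the characteristic in Theorem \ref{zero intro} cannot be removed, even for ordinary rings.

\begin{thm}\label{p intro}
For every prime $p$ there is an injection $A\to B$ of ordinary commutative $\overline{\mathbb F}_p$-algebras which has an $A$-linear retraction but is not $\E$-descendable. Thus $\md(B/A)=0$ and $\ad(B/A)=\infty$.
\end{thm}

The reason is that an $\E$-algebra in characteristic $p$ remembers cohomology with coefficients in every $\Z/p^r$, by a theorem of Mandell \cite{Mandell}. A module retraction does not control these groups.

Section 2 collects the facts we need on joins, derivations and cochain algebras. In Section 3 we prove Theorems \ref{main zero} and \ref{main p}, from which the three statements above follow.

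\section{Preliminaries}

\subsection{Notation and conventions}

Tensor products are over $A$ unless another base is indicated. We write $D(A)$ for the homotopy category of $A$-modules. Constructions with $\E$-rings are understood in the derived sense.

In characteristic zero we work with commutative differential graded algebras (CDGAs). They are $\Z$-graded, with differential of degree $1$. They model $\E$-algebras over $\Q$, together with their algebras and modules \cite[Sections 4.5.4 and 7.1]{HA}. For DG modules, $\fib$ denotes the mapping cocone. If the unit $A\to R$ is injective, we put $\overline R=R/A$.

A \textbf{cell algebra} over a CDGA $A$ is an $A$-algebra $R=A\otimes_\Q\Lambda Y$, where $Y$ is the union of graded subspaces $0=Y(-1)\subset Y(0)\subset\cdots$ with $dY(i)\subset A\otimes_\Q\Lambda Y(i-1)$. Every $A$-algebra receives a quasi-isomorphism from a cell algebra \cite{Hinich}. A cell algebra $R$ is semifree over $A$, and its module of K\"ahler differentials $\Omega^1_{R/A}$ is semifree over $R$. Hence every morphism out of $\Omega^1_{R/A}$ in $D(R)$ is represented by a morphism of DG modules. The universal derivation is written $\delta:\overline R\to\Omega^1_{R/A}$.

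\subsection{Joins and the two indices}

The \textbf{join} of two $A$-algebras $C$ and $C'$ is the homotopy pullback
$$
C*C'=C\times_{C\otimes C'}C'.
$$
The fiber of its unit is the tensor product of the fibers of the two units. Given $A\to B$, set $T_0=B$ and $T_n=T_{n-1}*B$. Since $\otimes$ commutes with finite limits, $T_n$ is the limit of the algebras $B^{\otimes S}$ over the nonempty subsets $S\subset\{0,\ldots,n\}$. It follows that $T_a*T_b\simeq T_{a+b+1}$. It also follows that $T_n$ is the partial totalization used in the introduction \cite[Lemma 1.2.4.17]{HA}. The construction is functorial in the morphism $A\to B$ and commutes with base change.

\begin{defn}
The \textbf{module index} $\md(B/A)$ is the least $n$ such that $A\to T_n$ has a retraction in $D(A)$. The \textbf{algebra index} $\ad(B/A)$ is the least $n$ such that there is a morphism of $\E$-$A$-algebras $T_n\to A$. If there is no such $n$, the index is $\infty$.
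\end{defn}

Clearly $\md\leq\ad$, and neither index increases under base change.

\begin{defn}[\cite{AS}]
Let $\mathcal E$ be the smallest class of $\E$-$A$-algebras that contains every algebra admitting a morphism from $B$ and is closed under finite limits and retracts. The morphism $A\to B$ is \textbf{$\E$-descendable} if $A\in\mathcal E$.
\end{defn}

\begin{prop}\label{definition}
The morphism $A\to B$ is $\E$-descendable if and only if $\ad(B/A)<\infty$.
\end{prop}
\begin{proof}
Each $T_n$ lies in $\mathcal E$, and so does any retract of it. Conversely, let $\mathcal E'$ be the class of algebras admitting a morphism from some $T_n$. It contains the terminal algebra and the algebras under $B$, and it is closed under retracts. Given $R_1\to R_0\leftarrow R_2$ and morphisms $T_a\to R_1$, $T_b\to R_2$, we obtain $T_a\otimes T_b\to R_0$, and hence $T_a*T_b\to R_1\times_{R_0}R_2$. So $\mathcal E'$ is closed under finite limits, and $\mathcal E\subset\mathcal E'$.
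\end{proof}

\subsection{A second grading on joins}

Let $A$ be a CDGA and $B$ a cell algebra over $A$. We form $T_n$ with the following model of the join:
\begin{equation}\label{join}
C*B=\{(c,\omega,b)\in C\times\bigl(C\otimes B\otimes_\Q\Lambda(t,dt)\bigr)\times B \ :\ \omega(0)=c\otimes1,\ \omega(1)=1\otimes b\}.
\end{equation}

Let $\cM$ be the additive category of DG $A$-modules and their morphisms. An \textbf{$\cM$-complex} is a bounded cochain complex in $\cM$. We call its degree the \textbf{external degree} and write $\partial$ for its differential. Totalization is a symmetric monoidal functor from $\cM$-complexes to DG modules, and we omit it from the notation. Two $\cM$-complexes $X,M$ have the usual complex of vector spaces $\Hom^\bullet(X,M)$, with
$$
\Hom^i(X,M)=\prod_a\Hom_{\cM}(X^a,M^{a+i}).
$$

Place $A$, $B$ and $t$ in external degree $0$, and $dt$ in external degree $1$. Then $T_n$ is a commutative algebra in $\cM$-complexes, concentrated in external degrees $0,\ldots,n$. The projections $T_n\to T_{n-1}$ and $T_n\to B$ are morphisms of such algebras. We regard $K$ as the $\cM$-complex $A\to B$ in external degrees $0$ and $1$.

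\begin{defn}
An $\cM$-complex is \textbf{$B$-filtered} if it has a finite filtration by subcomplexes, split in $\cM$ in each external degree, whose quotients are complexes of DG $B$-modules.
\end{defn}

\begin{prop}\label{external}
For every $n\geq0$ the following hold.

(i) $T_n$ is $B$-filtered.

(ii) $\fib(A\to T_n)$ is homotopy equivalent to $K^{\otimes(n+1)}$ as an $\cM$-complex.

(iii) $B\otimes\overline T_n$ is homotopy equivalent, as a complex of DG $B$-modules, to a complex concentrated in external degree $n$.
\end{prop}
\begin{proof}
Parts (i) and (ii) are clear for $n=0$. Let $n\geq1$ and $C=T_{n-1}$, and let $J\subset\Lambda(t,dt)$ be the ideal of forms vanishing at $0$ and $1$. There is an exact sequence
$$
0\to C\otimes B\otimes_\Q J\to T_n\to C\oplus B\to0.
$$
It is split in each external degree by taking $\omega=(1-t)\,c\otimes1+t\,(1\otimes b)$. This proves (i) by induction.

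Integration is a homotopy equivalence $J\to\Q[-1]$. So $(c,\omega,b)\mapsto(c,b,\int\omega)$ is a homotopy equivalence from $T_n$ to $\fib(C\oplus B\to C\otimes B)$. Therefore $\fib(A\to T_n)$ is homotopy equivalent to $\fib(A\to C)\otimes K$, which proves (ii).

The map $B\to B\otimes B$ is split by multiplication. Hence $B\otimes K$ is homotopy equivalent to a DG $B$-module placed in external degree $1$. By (ii), the cone of $B\to B\otimes T_n$ is then homotopy equivalent to a module in external degree $n$. This last map is split by $B\otimes T_n\to B\otimes B\to B$, so its cone is homotopy equivalent to its cokernel $B\otimes\overline T_n$.
\end{proof}

By (ii), tensoring with $T_n$ preserves quasi-isomorphisms. So \eqref{join} does compute the derived joins.

\subsection{Derivations}

Let $R$ be an $A$-algebra with injective unit. Its normalized Hochschild complex has terms $C_j(R)=R\otimes\overline R^{\otimes j}$ and $R$-linear boundary $b$. Since $R$ is commutative, $b$ vanishes on $C_1(R)$. We write
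$$
\HH(R)=\bigoplus_{j\geq1}C_j(R)[j-1]
$$
for the total complex of the terms with $j\geq1$. Let $\iota:\overline R\to\HH(R)$ be the chain map $\bar a\mapsto1\otimes\bar a$.

\begin{prop}\label{HKR}
If $R$ is a cell algebra, there is a morphism $\kappa:\Omega^1_{R/A}\to\HH(R)$ in $D(R)$ such that $\kappa\delta=\iota$ in $D(A)$.
\end{prop}
\begin{proof}
Consider the $R$-linear chain map
$$
\mu:\HH(R)\to\bigoplus_{j\geq1}\Omega^j_{R/A}[j-1],\qquad a_0\otimes\bar a_1\otimes\cdots\otimes\bar a_j\mapsto\tfrac1{j!}\,a_0\,\delta a_1\cdots\delta a_j,
$$
with the Koszul signs. We have $\mu\iota=\delta$, so it suffices to show that $\mu$ is a quasi-isomorphism.

Both sides commute with filtered colimits, so we may assume that $R$ has finitely many generators. Give them positive weights, inductively, so that the differential of each generator involves only monomials of smaller weight. The increasing filtration by weight is exhaustive and bounded below. On the associated graded complexes, $\mu$ is $A$ tensored with the corresponding map for $(\Lambda Y,0)$ over $\Q$. That map is a quasi-isomorphism by the graded Hochschild-Kostant-Rosenberg theorem \cite[Sections 3.2 and 5.4]{Loday}.
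\end{proof}

\begin{prop}\label{euler}
Let $R$ be a CDGA over $A$ with injective unit. Suppose that $\Theta:R\to R$ is an $A$-linear derivation of degree $0$ which commutes with $d$ and induces the identity on $H(\overline R)$. Then there is a morphism $R\to A$ in the homotopy category of $A$-algebras.
\end{prop}
\begin{proof}
Let $u$ be a variable of degree $0$, and set
$$
\cR=R\otimes_\Q\Q[u]\otimes_\Q\Lambda(t,dt),\qquad D=d+dt\cdot\Bigl(u\frac{\partial}{\partial u}-\Theta\Bigr).
$$
Here $d$ includes the differential of $\Lambda(t,dt)$. Then $D$ is a derivation with $D^2=0$, and $\cR$ is a CDGA over $A$. The powers of $u$ give a decomposition $\cR=\bigoplus_{j\geq0}R_j$ into subcomplexes. There are morphisms of $A$-algebras
$$
R\xleftarrow{\ e\ }\cR\longrightarrow R_0\longleftarrow A,
$$
where $e$ sets $u=1$ and $t=dt=0$, and the middle map sets $u=0$. We show that the two outer maps are quasi-isomorphisms.

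For any complex $N$ with an endomorphism $\Theta$, let $N_j$ be the cocone of $\partial/\partial t+j-\Theta$ acting on $N[t]$. This agrees with the notation $R_j$. Suppose that $\Theta$ acts on $H(N)$ by an integer $\lambda\geq0$. On $H(N)[t]$, the operator $\partial/\partial t+j-\lambda$ is bijective if $j\neq\lambda$. If $j=\lambda$, it is surjective with kernel $H(N)$. Thus $N_j$ is acyclic for $j\neq\lambda$, and evaluation $N_\lambda\to N$ is a quasi-isomorphism.

Apply this to $N=A$ with $\lambda=0$, and to $N=\overline R$ with $\lambda=1$. By the five lemma, $e$ is a quasi-isomorphism. Moreover $A\to A_0$ is a quasi-isomorphism and $(\overline R)_0$ is acyclic. So $A\to R_0$ is a quasi-isomorphism.
\end{proof}

\subsection{Cochain algebras in characteristic $p$}

Let $k=\overline{\mathbb F}_p$. For a space $Z$, let $k^Z$ be its $\E$-algebra of cochains. Mapping spaces are those of $\E$-$k$-algebras. We use three results of Mandell \cite[Sections 1, 5 and 6]{Mandell}.

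\begin{itemize}
\item[(M1)] The functor $Z\mapsto k^Z$ takes a homotopy pullback of connected spaces of finite type over a simply connected base to a homotopy pushout.
\item[(M2)] For $i\geq1$, the algebra $k^{K(\Z/p,i)}$ is a homotopy pushout of a diagram $k\leftarrow F_i\to F_i$, where $F_i$ is the free $\E$-$k$-algebra on a class of cohomological degree $i$.
\item[(M3)] For $i\geq1$ and any space $Z$, the natural map $H^i(Z;\Z/p^r)\to\pi_0\Map(k^{K(\Z/p^r,i)},k^Z)$ is bijective.
\end{itemize}

For an $\E$-$k$-algebra $R$ and $G=\Z/p^r$, put
$$
h^i(R;G)=\pi_0\Map(k^{K(G,i)},R).
$$
By (M1), each of these mapping spaces is the loop space of the next. So $h^i(R;G)$ is an abelian group, whose zero is the morphism that factors through $k$. For $i\geq2$, (M2) and (M1) give exact sequences, natural in $R$:
\begin{gather}
H^{i-1}(R)\to H^{i-1}(R)\to h^i(R;\Z/p)\to H^i(R)\to H^i(R),\label{seq1}\\
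h^{i-1}(R;\Z/p)\to h^i(R;\Z/p^{r-1})\to h^i(R;\Z/p^r)\to h^i(R;\Z/p).\label{seq2}
\end{gather}

\begin{lem}\label{range}
Let $N\geq3$. Suppose that $R\to R'$ is bijective on $H^{N-2}$ and $H^{N-1}$, and injective on $H^N$. Then $h^N(R;\Z/p^r)\to h^N(R';\Z/p^r)$ is injective for every $r$.
\end{lem}
\begin{proof}
Apply the two four lemmas to \eqref{seq1}. They show that the map is surjective on $h^{N-1}(-;\Z/p)$ and injective on $h^N(-;\Z/p)$. The claim follows by induction on $r$, using the four lemma and \eqref{seq2}.
\end{proof}

For $u\in h^2(R;G)$, define $u^{n+1}\in h^{2n+2}(R;G)$ by means of the map $K(G,2)\to K(G,2n+2)$ representing the $(n+1)$-st cup power. This is natural in $R$, and under (M3) it is the usual cup power.

\begin{lem}\label{power}
Suppose that $\ad(R'/R)\leq n$ and that $u\in h^2(R;G)$ maps to zero in $h^2(R';G)$. Then $u^{n+1}=0$.
\end{lem}
\begin{proof}
Write $Z=K(G,2)$. The hypothesis on $u$ gives a morphism from the arrow $k^Z\to k$ to the arrow $R\to R'$. By (M1), the algebra $T_n$ of the first arrow is $k^{Z_n}$, where $Z_n\to Z$ is the $n$-th Ganea fibration. It maps to the algebra $T_n$ of the second arrow, and hence to $R$. So $u$ factors through $k^Z\to k^{Z_n}$. Since $\mathrm{cat}(Z_n)\leq n$, the composite $Z_n\to Z\to K(G,2n+2)$ is null-homotopic.
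\end{proof}

\section{Main Theorems}

\subsection{Estimating the algebra index in characteristic zero}

Let $A$ be a CDGA and $B$ a cell algebra over $A$. The following lemma requires no descendability. It says that the universal $A$-linear map from $\overline T_n$ to a $T_{n-1}$-module underlies a derivation.

\begin{lem}\label{derivation}
Let $n\geq1$, $T=T_n$ and $C=T_{n-1}$. Let $q:R\to T$ be a quasi-isomorphism from a cell algebra. Regard $M=C\otimes\overline T$ as an $R$-module through $R\to T\to C$. Then there is a morphism $\psi:\Omega^1_{R/A}\to M$ in $D(R)$ such that $\psi\delta$ is equal in $D(A)$ to the map
$$
\overline R\to M,\qquad\bar a\mapsto1\otimes\overline{q(a)}.
$$
\end{lem}
\begin{proof}
\textbf{Step 1.} Show that, for $j\geq1$,
\begin{equation}\label{vanishing}
H^i\Hom^\bullet(\overline T^{\otimes j},M)=0\quad\text{if } i>2n-1-jn.
\end{equation}

The $\cM$-complex $M$ is concentrated in external degrees at most $(n-1)+n=2n-1$. It is $B$-filtered, because $C$ is. The filtration is split in each external degree, so it gives short exact sequences of $\Hom$ complexes. We may therefore replace $M$ by a complex $M'$ of DG $B$-modules in external degrees at most $2n-1$. Then
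$$
\Hom^\bullet(\overline T^{\otimes j},M')=\Hom_B^\bullet\bigl((B\otimes\overline T)^{\otimes_Bj},M'\bigr).
$$
By Proposition \ref{external}(iii), the source on the right is homotopy equivalent to a module in external degree $jn$. Hence this complex is homotopy equivalent to one concentrated in degrees at most $2n-1-jn$.

\medskip\noindent\textbf{Step 2.} Construct a $T$-linear chain map $\theta:\HH(T)\to M$.

Each $C_j(T)$ is an $\cM$-complex, and $b$ is a $T$-linear morphism of $\cM$-complexes. The $T$-linear maps from $C_j(T)$ to $M$ form the complex
$$
\Hom_T^\bullet(C_j(T),M)=\Hom^\bullet(\overline T^{\otimes j},M).
$$
Let $\theta_1:T\otimes\overline T\to C\otimes\overline T$ be induced by the projection $T\to C$. It is a cocycle of degree $0$. For $j\geq2$ we seek $\theta_j\in\Hom_T^{1-j}(C_j(T),M)$ with
\begin{equation}\label{cocycle}
\partial\theta_j-(-1)^{j-1}\theta_j\partial=\theta_{j-1}b.
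\end{equation}

Suppose that $\theta_1,\ldots,\theta_{j-1}$ have been found. The right side of \eqref{cocycle} has degree $2-j$. It is a cocycle: for $j=2$ because $\theta_1$ is one, and for $j>2$ because its coboundary is $\theta_{j-2}b^2=0$. Now
$$
(2-j)-(2n-1-jn)=(j-2)(n-1)+1>0.
$$
By \eqref{vanishing} this cocycle is a coboundary, so $\theta_j$ exists. The equations \eqref{cocycle} say that the maps $\theta_j$ together form a $T$-linear chain map $\theta:\HH(T)\to M$.

\medskip\noindent\textbf{Step 3.} Construct $\psi$.

Let $\psi$ be the composite
$$
\Omega^1_{R/A}\xrightarrow{\ \kappa\ }\HH(R)\xrightarrow{\ \HH(q)\ }\HH(T)\xrightarrow{\ \theta\ }M,
$$
where $\kappa$ is given by Proposition \ref{HKR}. Then $\psi\delta=\theta\,\HH(q)\,\iota$, which sends $\bar a$ to $\theta_1(1\otimes\overline{q(a)})=1\otimes\overline{q(a)}$.
\end{proof}

We now feed a module retraction into this lemma.

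\begin{thm}\label{main zero}
If $A\to T_m$ has a retraction in $D(A)$, then there is a morphism $T_{m+1}\to A$ in the homotopy category of $A$-algebras.
\end{thm}
\begin{proof}
Put $n=m+1$, and let $T$, $C$, $R$ and $M$ be as in Lemma \ref{derivation}. Let $I=\fib(T\to B)$. This is a $T$-module with a $T$-linear map $I\to T$. There is an exact sequence
\begin{equation}\label{KIT}
0\to K\to I\to\overline T\to0,
\end{equation}
whose last map is the composite $I\to T\to\overline T$.

We first identify $I$. In the notation of \eqref{join}, let $B'$ be the algebra of pairs $(\omega,b)$ with $\omega(1)=1\otimes b$. The projection $B'\to B$ is a quasi-isomorphism. The map $B'\to C\otimes B$, $(\omega,b)\mapsto\omega(0)$, is surjective, and $T=C\times_{C\otimes B}B'$. So we have quasi-isomorphisms of $T$-modules
$$
I\longleftarrow\fib(T\to B')\longrightarrow\fib(C\to C\otimes B)=C\otimes K,
$$
where $T$ acts on the last term through $C$. Constant paths give a map $B\to B'$, and hence compatible maps from $K$ to all three terms. Thus $K\to I$ is identified with the map $K\to C\otimes K$ induced by the unit of $C$.

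By hypothesis this map has a retraction in $D(A)$. Therefore \eqref{KIT} splits in $D(A)$, by a section
$$
\sigma:\overline T\to I\simeq C\otimes K.
$$
Since $C\otimes K$ is a $C$-module, $\sigma$ extends to a morphism $\sigma':M=C\otimes\overline T\to C\otimes K$ in $D(C)$. Form the following composite in $D(R)$:
$$
\Omega^1_{R/A}\xrightarrow{\ \psi\ }M\xrightarrow{\ \sigma'\ }C\otimes K\simeq I\longrightarrow T\xrightarrow{\ q^{-1}\ }R.
$$
Represent it by a morphism of DG $R$-modules $\varphi$. Then $\Theta(a)=\varphi(\delta\bar a)$ defines an $A$-linear derivation of $R$ of degree $0$ that commutes with $d$.

By Lemma \ref{derivation}, the map $q\varphi\delta:\overline R\to T$ is equal in $D(A)$ to
$$
\overline R\xrightarrow{\ \simeq\ }\overline T\xrightarrow{\ \sigma\ }I\longrightarrow T.
$$
As $\sigma$ is a section of $I\to T\to\overline T$, the derivation $\Theta$ induces the identity on $H(\overline R)$. Proposition \ref{euler} now gives the required morphism.
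\end{proof}

Every morphism of $\E$-algebras over $\Q$ is modeled by a cell algebra $B$ over a CDGA $A$. So Theorem \ref{main zero} and Proposition \ref{definition} prove Theorem \ref{zero intro}.

For Corollary \ref{secat intro}, let $A\to B$ be a relative Sullivan model of $f$. Then $\mathrm{msecat}(f)\leq n$ means that $A\to T_n$ has a homotopy retraction of $A$-modules. Likewise $\mathrm{secat}(f_0)\leq n$ if and only if a relative Sullivan model of $A\to T_n$ has a CDGA retraction \cite[Section 2]{Car}. A relative Sullivan algebra is a cell algebra, so any morphism from it to $A$ in the homotopy category is represented by a CDGA morphism. Hence these two invariants are $\md(B/A)$ and $\ad(B/A)$, and the corollary follows.

Both values allowed by Theorem \ref{zero intro} occur. The first example is of the kind found by Stanley \cite{Stanley}.

\begin{ex}
Let $A=\Q[a]$ and $B=\Q[x]$, with $|x|=2$ and $a\mapsto x^2$. Then $B$ is free over $A$ on $1$ and $x$, so $\md(B/A)=0$. There is no graded algebra retraction, since $A$ is zero in degree $2$. Thus $\ad(B/A)=1$.
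\end{ex}

\begin{ex}
Let $A=\Q[x]/(x^{m+1})$ with $|x|=2$, and let $B=\Q$. This models the base point of $\mathbb{CP}^m$, and both indices equal $m$.
\end{ex}

We have not determined whether the case $\ad=\md+1$ occurs for every value of $\md$.

\subsection{The algebra index in positive characteristic}

Let $k=\overline{\mathbb F}_p$. The obstruction is easiest to see for cochain algebras.

\begin{ex}\label{cochains}
Let $x$ generate $H^2(\mathbb{CP}^\infty;\Z)$. The circle bundle with Euler class $px$ is $B(\Z/p)\to\mathbb{CP}^\infty$. Let $A\to B$ be the induced morphism of cochain algebras over $k$. As a module, $B$ is the cone of multiplication by $px=0$ on $A$. So $\md(B/A)=0$.

The class $px$ vanishes on $B(\Z/p)$. If $\ad(B/A)\leq n$, then Lemma \ref{power} and (M3) give $p^{n+1}x^{n+1}=0$ in $H^*(\mathbb{CP}^\infty;\Z/p^r)$ for all $r$. This fails for $r=n+2$. Hence $\ad(B/A)=\infty$.
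\end{ex}

To obtain ordinary rings, we realize a class of this kind on a projective scheme and kill it by an affine morphism.

Below, a \textbf{stack} is an \'etale sheaf of spaces on $k$-schemes, and a space $Z$ is regarded as a constant stack. The functor $R\Gamma(-,\cO)$ takes stacks to $\E$-$k$-algebras, and $R\Gamma(Z,\cO)=k^Z$. Homotopy classes of maps $V\to K(G,2)$ are the elements of the \'etale cohomology group $H^2(V,G)$.

\begin{thm}\label{main p}
For every $n\geq1$ there is an injection $A_n\to B_n$ of ordinary commutative $k$-algebras which has an $A_n$-linear retraction and satisfies $\ad(B_n/A_n)>n$.
\end{thm}
\begin{proof}
Put $N=2n+2$. Choose $r$ such that $p^{n+1}(n+1)!\neq0$ in $G=\Z/p^r$.

\medskip\noindent\textbf{Step 1.} Construct a projective scheme $X$ with the cochain algebra of a torus.

Let $E$ be the union of the three coordinate lines in $\mathbb P^2_k$. An infinite chain of lines $\widetilde E$ is a $\Z$-torsor over $E$, which gives a map $E\to S^1$. Since $H^0(\widetilde E,\cO)=k$, the map $H^1(S^1;k)\to H^1(E,\cO)$ is injective. Both groups have dimension one, so $k^{S^1}\to R\Gamma(E,\cO)$ is an equivalence.

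Let $X=E^N$ and $Z=(S^1)^N$, and let $L$ be the exterior tensor product of $N$ copies of $\cO_E(1)$. As $E$ is a plane cubic, the K\"unneth formula gives the following.
\begin{itemize}
\item[(a)] The map $X\to Z$ induces an equivalence $k^Z\to R\Gamma(X,\cO)$.
\item[(b)] $H^i(X,L^e)=0$ if $e>0$ and $i>0$, and also if $e<0$ and $i<N$.
\item[(c)] $X$ is Gorenstein with dualizing sheaf $\cO_X$.
\end{itemize}
Let $x\in H^2(Z;\Z)$ be the standard symplectic class, so that $x^{n+1}$ is $(n+1)!$ times a generator. Let $c\in H^2(Z;G)$ be the reduction of $px$. Then $c^{n+1}\neq0$ by the choice of $r$.

\medskip\noindent\textbf{Step 2.} Construct an affine morphism $f:Y\to X$ that kills $c$.

The multiplicative group acts on the Witt vectors of length $r$ by $\lambda\cdot(a_j)=(\lambda^{p^j}a_j)$. Twisting by $L$ gives a commutative group scheme $W_r(L)$ over $X$. Its coordinates $a_0,\ldots,a_{r-1}$ take values in $L,L^p,\ldots,L^{p^{r-1}}$.

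Let $s_1,\ldots,s_l$ be a basis of $H^0(X,L)$, and put $W=W_r(L)^l$. Each $s_i$ defines a homomorphism
$$
G=W_r(\mathbb F_p)\to W_r(L),\qquad(a_j)\mapsto(a_js_i^{p^j}).
$$
The $s_i$ have no common zero, so these maps embed $G$ in $W$ on every fiber. The quotient $W/G$ is a smooth affine group scheme over $X$.

The group $W$ is an iterated extension of positive powers of $L$, so $H^2(X,W)=0$ by (b). Hence the connecting map $H^1(X,W/G)\to H^2(X,G)$ is surjective. Choose a $W/G$-torsor $f:Y\to X$ whose class maps to the pullback of $c$. Then $f$ is affine. The torsor becomes trivial over $Y$, so $c$ vanishes in $H^2(Y,G)$.

\medskip\noindent\textbf{Step 3.} Show that $\cO_X\to f_*\cO_Y$ has an $\cO_X$-linear retraction.

By (c) and Serre duality, $\Hom(\mathcal F,\cO_X)$ is naturally dual to $H^N(X,\mathcal F)$ for quasi-coherent $\mathcal F$. So it suffices to prove that $H^N(X,\cO)\to H^N(Y,\cO)$ is injective.

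Let $S\to Z$ be the circle bundle with Euler class $px$, and let $\pi:\cS=X\times_ZS\to X$ be its pullback. Locally on $X$, the stack $\cS$ is a product with $S^1=B\Z$. So $R\pi_*$ is computed locally by the cohomology of the group $\Z$. It commutes with filtered colimits of quasi-coherent sheaves. Also $R^j\pi_*\pi^*\mathcal F$ is $\mathcal F$ for $j=0,1$, and is zero otherwise.

By (a), the Leray spectral sequence for $H^*(\cS,\cO)$ agrees with the Serre spectral sequence for $H^*(S;k)$. Its only possible differential is multiplication by $px$, which is zero in characteristic $p$. Hence
\begin{equation}\label{inj1}
H^N(X,\cO)\to H^N(\cS,\cO)\quad\text{is injective.}
\end{equation}

The class $c$ vanishes on $\cS$. So the pullback of $Y$ to $\cS$ lifts to a $W$-torsor $g:P\to\cS$. In particular, the map $P\to X$ factors through $Y$.

Filter the functions on $W$ by weighted degree, giving each coordinate $a_j$ the weight $p^j$. A translation changes $a_j$ by terms of smaller weight. So translations preserve the filtration and act trivially on its quotients. It follows that $g_*\cO_P$ has an exhaustive filtration
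$$
\cO_{\cS}=\mathcal F_0\subset\mathcal F_1\subset\cdots
$$
in which $\mathcal F_e/\mathcal F_{e-1}$ is a finite sum of copies of $\pi^*L^{-e}$. For $e>0$, the Leray spectral sequence and (b) give $H^{N-1}(\cS,\pi^*L^{-e})=0$. Thus each map $H^N(\cS,\mathcal F_{e-1})\to H^N(\cS,\mathcal F_e)$ is injective. Passing to the colimit, and using that $g$ is affine, we find that
\begin{equation}\label{inj2}
H^N(\cS,\cO)\to H^N(P,\cO)\quad\text{is injective.}
\end{equation}
The composite of \eqref{inj1} and \eqref{inj2} factors through $H^N(Y,\cO)$, which completes this step.

\medskip\noindent\textbf{Step 4.} Construct the rings.

Set
$$
A_n=\bigoplus_{e\geq0}H^0(X,L^e),\qquad B_n=\bigoplus_{e\geq0}H^0(X,f_*\cO_Y\otimes L^e).
$$
By Step 3, $A_n\to B_n$ has an $A_n$-linear retraction.

Let $U\subset\mathrm{Spec}\,A_n$ be the union of the open sets where the $s_i$ are invertible. It is the $\mathbb G_m$-torsor over $X$ associated with $L$. Since $f$ is affine, the preimage of $U$ in $\mathrm{Spec}\,B_n$ is $U\times_XY$. Put
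$$
R=R\Gamma(U,\cO)\simeq\bigoplus_{e\in\Z}R\Gamma(X,L^e),\qquad R'=R\otimes_{A_n}B_n.
$$
The \v Cech complex of the cover of $U$ is a bounded complex of flat $A_n$-modules. Hence $R'\simeq R\Gamma(U\times_XY,\cO)$.

\medskip\noindent\textbf{Step 5.} Show that $\ad(B_n/A_n)>n$.

Suppose not. Then $\ad(R'/R)\leq n$ by base change. Let $u\in h^2(R;G)$ be the image of $c$ under
$$
k^Z\to R\Gamma(X,\cO)\to R.
$$
Its image in $h^2(R';G)$ is induced by the map of stacks
$$
U\times_XY\to Y\to X\to Z\xrightarrow{\ c\ }K(G,2),
$$
which is null-homotopic by Step 2. So $u^{n+1}=0$ by Lemma \ref{power}.

On the other hand, (a) and (b) show that $k^Z\to R$ is bijective on $H^i$ for $0<i<N$ and injective on $H^N$. As $N\geq4$, Lemma \ref{range} and (M3) show that
$$
H^N(Z;G)=h^N(k^Z;G)\to h^N(R;G)
$$
is injective. It sends $c^{n+1}\neq0$ to $u^{n+1}=0$, a contradiction.
\end{proof}

Finally, let $A=\prod_nA_n$ and $B=\prod_nB_n$. The product of the retractions is an $A$-linear retraction of $A\to B$, so $\md(B/A)=0$. Each $A_n\to B_n$ is obtained from $A\to B$ by inverting an idempotent of $A$. Hence
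$$
\ad(B/A)\geq\ad(B_n/A_n)>n
$$
for every $n$. By Proposition \ref{definition}, $A\to B$ is not $\E$-descendable. This proves Theorem \ref{p intro}.

\begin{thebibliography}{99}

\bibitem{AS}
B.~Antieau and G.~Stefanich.
\newblock On $\E$-descendability.
\newblock Preprint, 2025.

\bibitem{BS}
B.~Bhatt and P.~Scholze.
\newblock Projectivity of the Witt vector affine Grassmannian.
\newblock {\em Invent. Math.}, 209:329--423, 2017.

\bibitem{Car}
J.~G. Carrasquel-Vera.
\newblock The rational sectional category of certain maps.
\newblock arXiv:1503.07314.

\bibitem{FHT}
Y.~F\'elix, S.~Halperin, and J.-C. Thomas.
\newblock {\em Rational homotopy theory}.
\newblock Springer-Verlag, New York, 2001.

\bibitem{FGKV}
L.~Fern\'andez Su\'arez, P.~Ghienne, T.~Kahl, and L.~Vandembroucq.
\newblock Joins of DGA modules and sectional category.
\newblock {\em Algebr. Geom. Topol.}, 6:119--144, 2006.

\bibitem{Hess}
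K.~P. Hess.
\newblock A proof of Ganea's conjecture for rational spaces.
\newblock {\em Topology}, 30:205--214, 1991.

\bibitem{Hinich}
V.~Hinich.
\newblock Homological algebra of homotopy algebras.
\newblock {\em Comm. Algebra}, 25:3291--3323, 1997.

\bibitem{Loday}
J.-L. Loday.
\newblock {\em Cyclic homology}.
\newblock Springer-Verlag, Berlin, second edition, 1998.

\bibitem{HA}
J.~Lurie.
\newblock {\em Higher algebra}, 2017.

\bibitem{Mandell}
M.~A. Mandell.
\newblock $E_\infty$ algebras and $p$-adic homotopy theory.
\newblock {\em Topology}, 40:43--94, 2001.

\bibitem{Mathew}
A.~Mathew.
\newblock The Galois group of a stable homotopy theory.
\newblock {\em Adv. Math.}, 291:403--541, 2016.

\bibitem{Stanley}
D.~Stanley.
\newblock The sectional category of spherical fibrations.
\newblock {\em Proc. Amer. Math. Soc.}, 128:3137--3143, 2000.

\bibitem{Sullivan}
D.~Sullivan.
\newblock Infinitesimal computations in topology.
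\newblock {\em Publ. Math. IH\'ES}, 47:269--331, 1977.

\bibitem{Zhou}
J.~Zhou.
\newblock An upper bound for the Lusternik-Schnirelmann category of relative Sullivan algebras.
\newblock arXiv preprint, 2024.

\end{thebibliography}
\end{document}
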